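# The soft-fermion-pole contribution to hyperon polarization in unpolarized proton-proton collisions at order $\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the part of the transverse hyperon polarization in $pp\to\Lambda^\uparrow X$ that is generated by the twist-3 distribution $E_F(x_1,x_2)$ and the transversity fragmentation function. Its soft-fermion-pole (SFP) term is known to vanish at order $\alpha_s^2$. We reduce the tree-level SFP hard part with any number of final partons to on-shell amplitudes and derive a helicity selection rule. The rule explains the known zero and shows that it is special to $2\to2$ scattering. We then calculate the $2\to3$ contribution and integrate it analytically in all ten partonic channels. It is finite and nonzero in each of them, so $E_F(0,x)$ does contribute to the polarization. This gives the complete $O(\alpha_s^3)$ SFP cross section in three channels, and gives it up to a contact term at partonic threshold in the other seven.

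## 1 Introduction

Hyperons produced by unpolarized protons are polarized normal to the production plane [1], an effect that twist-2 perturbative QCD cannot account for [2]. In collinear factorization it arises at twist 3 [3,4]. When the twist-3 function is a distribution, the necessary phase comes from a pole of the hard part: a soft-gluon pole (SGP), a soft-fermion pole (SFP) or a hard pole.

For $pp\to\Lambda^\uparrow X$ the relevant distribution is the chiral-odd function $E_F(x_1,x_2)$. The derivative SGP term was obtained in [5], and the nonderivative term was shown to be absent in [6]. Koike, Yabe and Yoshida [7] completed the $O(\alpha_s^2)$ calculation. They summed the SFP diagrams, found zero in every channel, and concluded that $E_F$ enters only through $dE_F(x,x)/dx$. The twist-3 fragmentation terms have since been derived at the same order [8].

Next-to-leading-order results exist for twist-3 asymmetries in processes with leptons [9], and for twist-2 transverse spin transfer in $pp$ collisions [10]. In semi-inclusive deep inelastic scattering, an SFP term of $E_F$ was found to survive for antiquark fragmentation, but was not evaluated [11]. To our knowledge, no $O(\alpha_s^3)$ twist-3 term of $pp\to\Lambda^\uparrow X$ has been calculated.

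This paper has two aims. The first is to find the reason for the zero of [7]. The second is to show that it fails at the next order, and to calculate the SFP cross section there. The main result is Eqs. (22)–(26). We work within the twist-3 formalism of [4], as did [7].

Several of our tools come from earlier work. Ratcliffe [12] factorized soft poles onto two-body helicity amplitudes and derived selection rules from this. Cancellations between different cuts of SFP diagrams were found in [13,14]. Counting total helicity to forbid an interference is familiar from effective field theory [15]. We also use the maximally-helicity-violating (MHV) amplitudes [16], and we treat two-body phase space as a complex sphere, as in [17].

Section 2 fixes the conventions, and Sec. 3 derives the selection rule. Section 4 gives the $2\to3$ hard parts, which are integrated in Sec. 5. Section 6 is a summary.

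## 2 Nonperturbative functions and helicity conventions

The process is $p(p)+p(p')\to\Lambda^\uparrow(P_h,S_\perp)+X$, with $s=(p+p')^2$. We take $n\propto p'$ with $p\cdot n=1$. As in [7], we use $D=\partial-igA$ and

$$\int\frac{d\lambda\,d\mu}{(2\pi)^2}e^{i\lambda x_1+i\mu(x_2-x_1)}\langle p|\bar\psi_j(0)gF^{\alpha n}(\mu n)\psi_i(\lambda n)|p\rangle=\frac{M_N}{4}\epsilon^{\alpha\beta np}(\gamma_5\gamma_\beta\not p)_{ij}E_F(x_1,x_2)+\cdots. \tag{1}$$

The function $E_F$ is real and symmetric. The other proton supplies a parton $b$ with momentum $x'p'$ and density $f_1^b(x')$. A quark or antiquark $c$ with momentum $p_c=P_h/z$ fragments through the correlator $\gamma_5\not S_\perp\not p_c\,H_1^c(z)$.

There are $N$ colors and $n_f$ massless flavors. We write $V=N^2-1$. We set $(d_b,\epsilon_b)=(N,-1)$ for a quark or antiquark and $(V,+1)$ for a gluon. The hard parton with momentum $xp$ is called $a$, and

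$$\hat s=(xp+x'p')^2,\qquad \hat t=(xp-p_c)^2,\qquad \hat u=(x'p'-p_c)^2,\qquad m^2=\hat s+\hat t+\hat u .$$

We count all hard momenta as outgoing and parametrize them by a transverse vector $\rho$:

$$k=\kappa\hat k,\qquad \hat k=n+\rho+\tfrac12|\rho|^2p,\qquad \zeta=\rho^1-i\rho^2,\qquad \zeta_{jk}=\zeta_j-\zeta_k. \tag{2}$$

Then $s_{jk}=2k_j\cdot k_k=\kappa_j\kappa_k|\zeta_{jk}|^2$. Also $\zeta_b=0$, $\hat s=-2x\kappa_b$ and $\hat t=-2x\kappa_c$.

For a transverse vector $v$, define $v(k)=v+(v^1\rho^1+v^2\rho^2)p$. With $e_\pm=(e_1\pm ie_2)/\sqrt2$, our wave functions for either sign of $\kappa$ are

$$\varepsilon_\pm(k)=e_\pm(k),\qquad u_\chi(k)=\sqrt{|\kappa|}\,\big(1+\tfrac12\not\rho\not p\big)u_\chi(n).$$

The spinors of chirality $\chi=\pm$ are labeled and phased so that

$$\not v(k)u_+=(v^1-iv^2)u_-,\qquad \not v(k)u_-=-(v^1+iv^2)u_+. \tag{3}$$

A gluon with $\varepsilon_\pm$ has helicity $\pm1$. In a string $\bar u_\chi(k_1)\cdots u_\chi(k_2)$, legs 1 and 2 have helicities $\chi/2$ and $-\chi/2$. If $l$ is the negative-helicity leg of the two, then

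$$\bar u_\chi(k_1)\not\varepsilon_-(k_3)u_\chi(k_2)=\sqrt{2|\kappa_1\kappa_2|}\;\zeta_{3l}. \tag{4}$$

The reflection $e_2\to-e_2$ reverses all helicities and conjugates all $\zeta_j$.

Parton $a$ is the limit $\zeta_a\to+\infty$ with $\kappa_a=-2x/\zeta_a^2$. In this limit $\varepsilon_\pm(k_a)\to-e_\mp$ up to a gauge term, and $u_\chi(k_a)\to\sqrt{x/2}\not e_1\not p\,u_\chi(n)$.

Finally, write $S_\perp=v(p_c)$ modulo $p_c$, and set $\mathcal S=v^1-iv^2$. Define the sign $\eta$ by the first relation below. The second then follows.

$$\epsilon^{\alpha\beta np}=-i\eta\,(e_-^\alpha e_+^\beta-e_+^\alpha e_-^\beta),\qquad \frac{\eta}{\kappa_c}\,{\rm Im}\frac{\mathcal S}{\zeta_c}=\frac{\hat s}{\hat t\hat u}\,\epsilon^{p_cpnS_\perp}. \tag{5}$$

## 3 Selection rule for the SFP contribution

The SFP term is calculated with collinear partons and a transverse gluon. The correlator of $gA^\alpha$ is $i/(x_1-x_2)$ times (1) [4,14], with color structure $2t^A/V$. We take $x_1=0$ and $x_2=x$. The mirror diagrams add the complex conjugate.

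For generic momenta, a tree propagator is singular at $x_1=0$ only if the soft quark attaches to an external hard leg $i\neq a$. It converts that leg from a gluon to a fermion or conversely. The residue therefore contains two on-shell amplitudes: $\mathcal M_g$, in which $a$ is a gluon, and $\mathcal M_q^*$, in which $a$ is a quark. They are joined by the soft vertex and a factor $i\pi\delta(x_1)/(2|\kappa_i|)$.

Write each on-shell fermion numerator as $|\kappa|\not{\hat k}$. The Feynman rules then give a minus sign for each of the following:

- a pole in the conjugate amplitude;
- a singular fermion propagator whose energy flows against the arrow;
- a cut fermion line whose arrow runs from the conjugate amplitude to the amplitude;
- a closed fermion loop.

An outgoing quark or incoming antiquark on leg $i$ receives none of these signs. An outgoing antiquark or incoming quark receives two. For a gluon, the soft vertex can lie on either side of the cut. An incoming gluon receives zero or two signs, while an outgoing gluon receives exactly one.

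On an unobserved leg, the gluon terms thus cancel the quark and antiquark terms. Only $i=b$ and $i=c$ remain, both with a plus sign.

Anticommuting the two $\gamma_5$ matrices gives a factor $-1$. We obtain

$$d\Delta\sigma=-\frac{\pi M_N}{4sV}\sum_b\int\frac{dx'}{x'}\frac{f_1^b}{d_b}\int dz\,H_1^c\int\frac{dx}{x}E_F(0,x)\,d\Phi\sum_{i=b,c}{\rm Re}\big[\epsilon^{\alpha\beta np}W^{(i)}_{\alpha\beta}\big], \tag{6}$$

where $d\Phi$ is the partonic phase space. The tensor $W^{(i)}_{\alpha\beta}$ is the cut product of $\mathcal M_g$ and $\mathcal M_q^*$, in which gluon $a$ has index $\alpha$ and color $A$. It contains $\not S_\perp$ on leg $c$. Its open quark line ends at $a$ and starts on leg $i$ with the spinor

$$\frac{1}{2x}\not{\hat k}_i\not\varepsilon(k_i)\gamma_\beta\,u(k_a)\;t^Ct^A ,$$

where $C$ is the color of the gluon on leg $i$. Parton $c$ must lie on this line, since otherwise its chiral-odd trace vanishes.

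Consider the first term of $\epsilon^{\alpha\beta np}$ in (5), for which gluon $a$ has helicity $+1$. By (3), exactly one choice of the remaining helicities gives a nonzero spinor:

$$\frac{1}{2x}\not{\hat k}_i\not\varepsilon_-(k_i)\not e_+u_-(k_a)=-\sqrt{\frac{2}{x|\kappa_i|}}\;u_+(k_i). \tag{7}$$

The open line therefore has $\chi=+$ until it reaches $c$. There $\not S_\perp u_+=\mathcal S u_-$, and it has $\chi=-$ afterwards. The second term of (5) gives the complex conjugate, by reflection. Hence

$$\epsilon^{\alpha\beta np}W^{(i)}_{\alpha\beta}=2\eta\sqrt{\frac2{x|\kappa_i|}}\;{\rm Im}\Big[\mathcal S\sum\pm\,{\rm Tr}\big(\mathcal M_q^*\mathcal M_g\,t^Ct^A\big)\Big]. \tag{8}$$

The sum runs over the states of the other legs, with the signs listed above.

Let $H_g$ and $H_q$ be the total helicities of $\mathcal M_g$ and $\mathcal M_q$. Leg $a$ contributes $1/2$ to their difference. The conversion on leg $i$ contributes another $1/2$, and the flip on $c$ contributes $1$. All other legs have equal helicities in the two amplitudes. For any number of final partons, therefore,

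$$H_g-H_q=2. \tag{9}$$

Tree amplitudes of massless QCD vanish unless $H=0$ for four partons and $H=\pm1$ for five [15,16]. Four-parton amplitudes cannot satisfy (9). This explains the zero of [7], and shows that it holds for any gauge group and for the initial- and final-state poles separately. Five-parton amplitudes do satisfy (9), with $H_g=1$ and $H_q=-1$.

## 4 SFP hard part at order $\alpha_s^3$

Let $\tau^A=\sqrt2\,t^A$. In the conventions of Sec. 2, the $r$-parton MHV amplitudes [16] with negative-helicity legs $l,l'$ read

$$\mathcal M=g^{r-2}\prod_jw_j\prod_{k\in g^+}J(k)\,\big[-\zeta_{ll'}^2\,O_l^BO_{l'}^B\big],\qquad J(k)=\sum_j\frac{T_j^{A_k}}{\zeta_{jk}}. \tag{10}$$

The ingredients are as follows.

- The weights are $w=1/\kappa,\ \sqrt{|\kappa|}/\kappa,\ \sqrt{|\kappa|},\ \kappa$ for helicities $1,\ \tfrac12,\ -\tfrac12,\ -1$.
- For a gluon, $O_l^B=\delta^{BA_l}$. For a leg on a quark line of chirality $\chi$ running from $j$ to $k$, $O_l^B=\chi\tau^B/\zeta_{kj}$.
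- The operators $J$ insert the positive-helicity gluons one at a time. Here $T_j$ is the color generator, normalized like $\tau$, of a leg already present.

The sign of $J$ is that of the eikonal factor. The sign of the bracket is fixed by (4) for $q\bar qg$, by the eikonal limit for $ggg$, and by one-gluon exchange for four quarks.

By reflection, $\mathcal M_q^*$ is also given by (10), with reversed helicities and conjugated color. Suppose it has $\ell$ quark lines, and order its color matrices along the arrows of the cut diagram. Its $3-\ell$ operators $J$ then change sign. Its arrows return to the amplitude $\ell-1$ times, which gives $(-1)^{\ell-1}$. These two signs cancel.

In the limit $\zeta_a\to\infty$, and apart from $g^3$ and the weights of the other legs, $\mathcal M_g\to\mathcal L/(2x)$ and $\mathcal M_q^*\to\sqrt{2x}\,\mathcal R$, where

$$\mathcal L=\Big(\sum_j\zeta_jT_j^A\Big)\prod J\,\big[-\zeta_{ll'}^2O_l^BO_{l'}^B\big],\qquad \mathcal R=\prod J\,\big[\tau^BO_l^B\big]. \tag{11}$$

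Leg $a$ no longer appears in any $J$.

The two weights of a spectator leg multiply to $1$, except that an incoming fermion gives $-1$. The factors from legs $a$, $i$ and $c$ combine with the square root in (8) to give $1/(x\kappa_i\kappa_c)$. Define

$$G=\frac1V\sum(-1)^{\rm loops}\,{\rm Tr}\big(\mathcal R\mathcal L\,\tau^C\tau^A\big).$$

Equation (6) becomes

$$d\Delta\sigma=\frac{\pi M_Ng^6}{2s}\sum_b\int\frac{dx'}{x'}\frac{f_1^b}{d_b}\int dz\,H_1^c\int\frac{dx}xE_F(0,x)\,d\Phi_3\;\frac{\eta}{\kappa_c}\,{\rm Im}\Big[\mathcal S\Big(\frac{G^{(b)}}{\hat s}+\epsilon_b\frac{G^{(c)}}{\hat t}\Big)\Big]. \tag{12}$$

Call the converted leg $0$, shift it to $\zeta_0=0$, and call the other legs $1,2,3$. Let $\to$ denote a quark line in $\mathcal M_g$, and $\Rightarrow$ one in $\mathcal M_q^*$. There are six topologies:

| | open line | remaining legs |
|---|---|---|
| $\mathcal A$ | $0\Rightarrow a$ | gluons $1,2,3$ |
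| $\mathcal B$ | $0\Rightarrow a$ | loop $1\to2\Rightarrow1$, gluon $3$ |
| $\mathcal C$ | $0\Rightarrow1\to2\Rightarrow a$ | gluon $3$ |
| $\mathcal A'$ | $0\to1\Rightarrow a$ | gluons $2,3$ |
| $\mathcal B'$ | $0\to1\Rightarrow a$ | loop $2\to3\Rightarrow2$ |
| $\mathcal C'$ | $0\to1\Rightarrow2\to3\Rightarrow a$ | none |

The Appendix lists $\mathcal L$, $\mathcal R$ and the color traces for each. To state the results, define

$$X_{jk}=\frac{\zeta_{jk}^2}{\zeta_j\zeta_k},\qquad \Delta=\zeta_{12}\zeta_{23}\zeta_{31},\qquad \omega=\frac{\zeta_{23}^2}{\zeta_{12}\zeta_{13}},\qquad \Omega_0=\frac{X_{12}}{N^2\zeta_3},$$

$$\Omega_1=\frac{\zeta_1\zeta_{23}}{\zeta_3^2\zeta_{13}}+\frac{\zeta_{13}}{\zeta_1\zeta_{23}}-\frac{\zeta_{12}^2}{N^2\zeta_1\zeta_{13}\zeta_{23}},\qquad \Omega_2=\Omega_1|_{1\leftrightarrow2}.$$

The contributions to $G$, summed over helicities, are

$$\begin{aligned}
\mathcal A&=-\frac{N^3}{\Delta^2}\big(\zeta_1\zeta_{23}^4+\zeta_2\zeta_{13}^4+\zeta_3\zeta_{12}^4\big)\sum_{j<k}X_{jk}(X_{jk}+2),\\
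\mathcal B&=\frac{\zeta_{13}^2+\zeta_{23}^2}{\zeta_{12}^2}\big[(N^2-2)\Omega_1+2\Omega_2-(N^2-3)\Omega_0\big],\\
\mathcal C&=\frac{\chi_{01}\chi_{12}\,\zeta_{l3}^2}{N\zeta_1\zeta_{12}}\Big[V\frac{\zeta_{21}}{\zeta_2\zeta_3}+(N^2+1)(\Omega_0+\Omega_2)-\Omega_1\Big],
\end{aligned}\tag{13}$$

$$\begin{aligned}
\mathcal A'&=\chi_{01}\frac{\zeta_2\zeta_{l2}^2+\zeta_3\zeta_{l3}^2}{\zeta_2\zeta_3\zeta_{23}^2}\Big\{N\Big[(1+X_{23})\Big(1+\omega+\frac{\zeta_2\zeta_3}{\zeta_1^2}\Big)+\frac{\zeta_{12}\zeta_{13}}{\zeta_1^2}\Big]\\
&\qquad-\frac1N\Big[(2+X_{12}+X_{13})\,\omega+\frac{\zeta_2+\zeta_3}{\zeta_1}\Big]+\frac{\omega}{N^3}\Big\},\\
\mathcal B'&=-\chi_{01}\frac{\zeta_{l2}^2+\zeta_{l3}^2}{N^2\zeta_1\zeta_{23}^2}\big[(N^2-2)X_{13}+2X_{12}-(N^2-3)X_{23}+V\big],\\
\mathcal C'&=-\frac{\chi_{01}\chi_{12}\chi_{23}\,\zeta_{ll'}^2}{N^3\zeta_1\zeta_{12}\zeta_{23}}\Big[N^2V\frac{\zeta_{21}\zeta_{23}}{\zeta_2\zeta_3}-(N^2+1)(X_{12}+X_{23})+X_{13}-V\Big].
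\end{aligned}\tag{14}$$

Here $\chi_{jk}$ is the chirality of the segment from $j$ to $k$. It is $+$ before $c$ and $-$ after $c$, so it is always $-$ when $i=c$. The labels $l,l'$ denote the negative-helicity ends of the open-line segments $j\to k$. This end is $j$ if $\chi_{jk}=+$, and $k$ otherwise.

Equations (12)–(14) are fully differential. They therefore also give the lowest-order SFP cross section for a polarized hyperon accompanied by two separate, flavor-blind jets.

## 5 SFP contribution to $p+p\to\Lambda^\uparrow+X$

### 5.1 Phase space and finiteness

Each $G$ is homogeneous of degree $-1$. We rescale the coordinates so that the unconverted member of $\{b,c\}$ lies at $1$. This extracts a factor $1/\zeta_c$ for $i=b$, and $-1/\zeta_c$ for $i=c$. Set

$$(r_0,r_1,r_2)=\begin{cases}(\hat s,\hat t,\hat u),&i=b,\\(\hat t,\hat s,\hat u),&i=c,\end{cases}\qquad Z=\frac{r_1}{r_0+r_1},\quad \alpha=\frac{r_2}{r_0+r_2},\quad \beta=\frac{r_2}{r_1+r_2}. \tag{15}$$

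Momentum conservation places the two unobserved partons at

$$y=Z+u\delta,\qquad y'=Z-(1-u)\delta,\qquad \delta=\frac{Re^{i\phi}}{\sqrt{u(1-u)}},\qquad R^2=\frac{r_0r_1m^2}{r_2(r_0+r_1)^2}. \tag{16}$$

Their phase space is $1/(8\pi)$ times the uniform average $\langle\cdots\rangle$ over $u\in[0,1]$ and $\phi$. In their rest frame, the direction opposite to a real point $A$ is $A^*=Z-R^2/(A-Z)$. In particular, $\infty^*=Z$, $0^*=1/\alpha$ and $1^*=1-1/\beta$.

For $m^2>0$ the point $y=y'$ is never reached. The other singularities of (13) and (14) are poles of order at most two, where $y$ or $y'$ equals $0$, $1$ or $\infty$. These are the collinear configurations. We remove them with circular cones, since the collinear distributions and fragmentation functions are defined by azimuthally symmetric integrals.

The function $G$ is meromorphic. At a small angle $\theta$ from a cone axis, its leading term therefore behaves as $e^{\pm2i\varphi}/\theta^2$, where $\varphi$ is the azimuth about that axis. This term averages to zero, and the rest is integrable. Thus $\langle G\rangle$ has a finite limit as the cones shrink, and no collinear subtraction is needed. The limit is frame independent, because Lorentz transformations act conformally on directions.

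Hard poles do not alter the coefficient of $\delta(x_1)$ obtained in this way. They lie at $x_1=s_{jk}/[2(\kappa_j+\kappa_k)]$ with $j,k\ne a$. For $m^2>0$ they approach zero only when an unobserved parton becomes collinear to $b$ or $c$, and then $x_1\propto\theta^2$. Their $1/\theta^2$ term factorizes into a collinear factor and two wide-angle four-parton amplitudes, each with $H=0$. Rotational covariance about the collinear axis forces the collinear factor to supply the two units in (9) as $e^{\pm2i\varphi}$. This term again averages to zero, so nothing accumulates at $x_1=0$.

### 5.2 Evaluation of the integrals

Define

$$t(y)=\int_0^1du\;[\delta^0]\,G\big(y+u\delta,\;y-(1-u)\delta\big), \tag{17}$$

where $[\delta^0]$ takes the constant term of the Laurent series at $\delta=0$. For $G=h/(y-y')^k$ with $k=0,1,2$, this equals

$$h,\qquad \tfrac12(h_y-h_{y'}),\qquad \tfrac16(h_{yy}-h_{yy'}+h_{y'y'}),$$

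respectively, evaluated at $y'=y$. Substitution shows that the operation commutes with $y\to1/y$, and hence with all Möbius maps.

Subtract from $G$ its polar part at $y'=y$ and take partial fractions. Two kinds of term result.

Terms of the first kind are singular at only one point $A\in\{0,1,\infty\}$, and possibly at $y=y'$. In a coordinate with $A=\infty$, such a term is a polynomial divided by a power of $y-y'$. The $\phi$ average in (16) selects the coefficient of $\delta^0$, so its average is its own function $t$ evaluated at $A^*$.

Terms of the second kind are products with poles at two different points. Choose a coordinate $Y$ in which these points are $\infty$ and $0$, and put $P=\infty^*$ and $Q=0^*$. The $\phi$ average of $Y/Y'$ is $1$ for $u>1-P/Q$, and $-u/(1-u)$ otherwise. Integrating over $u$ gives the first of the formulas

$$\Big\langle\frac Y{Y'}\Big\rangle=1-\ln\frac QP,\quad \Big\langle\frac Y{Y'^2}\Big\rangle=\frac2Q-\frac1P,\quad \Big\langle\frac{Y^2}{Y'}\Big\rangle=2P-Q,\quad \Big\langle\frac{Y^2}{Y'^2}\Big\rangle=1-2\ln\frac QP. \tag{18}$$

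The others follow from $Y\to1/Y$ and from holomorphic differentiation with respect to the position of the finite pole. This differentiation produces exactly the circular principal value.

These results combine into a two-step rule. Define

$$\mu_k=\frac{m^2}{r_k},\quad L_k=\ln\Big(1+\frac{r_k^2m^2}{r_0r_1r_2}\Big),\quad \lambda=\alpha-\frac1Z,\quad \lambda'=Z-\frac1\alpha,\quad \lambda''=\beta-\frac1{1-Z}, \tag{19}$$

and write $\tilde y=1-y$. First, in the partial fractions of $t(y)$, replace $y^k$, $y^{-k}$ and $\tilde y^{-k}$ by $Z^k$, $\alpha^k$ and $\beta^k$. Second, expand $G$ about each pair of distinct singular points. For each doubly singular term, or its image under $y\leftrightarrow y'$, add the following correction:

$$\begin{array}{lll}
y/y'\mapsto-L_0, & \tilde y/\tilde y'\mapsto-L_1, & 1/(y\tilde y')\mapsto-L_2,\\
y/y'^2\mapsto\lambda, & \tilde y/\tilde y'^2\mapsto\lambda'', & 1/(y\tilde y'^2)\mapsto\lambda''+\mu_0-2L_2,\\
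y^2/y'\mapsto\lambda', & \tilde y^2/\tilde y'\mapsto-\lambda'-\mu_2, & 1/(y^2\tilde y')\mapsto\lambda+\mu_1-2L_2,\\
y^2/y'^2\mapsto-2L_0, & \tilde y^2/\tilde y'^2\mapsto-2L_1, & 1/(y^2\tilde y'^2)\mapsto2(\lambda+\lambda''+\mu_0+\mu_1)-6L_2.
\end{array}\tag{20}$$

As an example, take the kinematic prefactor of $\mathcal B'$ for $i=c$ and $(\zeta_1,\zeta_2,\zeta_3)=(y,1,y')$. It has $t=1/y$, and the rule gives

$$\Big\langle\frac1y\Big(\frac{2\tilde y^2}{\tilde y'^2}-\frac{2\tilde y}{\tilde y'}+1\Big)\Big\rangle=\alpha-2\lambda''+2(\lambda''+\mu_0-2L_2)+2L_2=\alpha+2\mu_0-2L_2. \tag{21}$$

### 5.3 The cross section

Inserting (5) into (12), we obtain

$$E_{P_h}\frac{d\Delta\sigma^{\rm SFP}}{d^3P_h}=\frac{M_N\alpha_s^3}{s}\,\epsilon^{P_hpnS_\perp}\sum_{a,b,c}\int\frac{dx'}{x'}f_1^b(x')\int\frac{dz}{z^3}H_1^c(z)\int\frac{dx}{x}E_F^a(0,x)\,\sigma_{ab\to c}\,\theta(m^2), \tag{22}$$

$$\sigma_{ab\to c}=\frac{\hat s}{4d_b\,\hat t\hat u}\Big(\frac{I}{\hat s}-\epsilon_b\frac{F}{\hat t}\Big). \tag{23}$$

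The initial-state term $I$ uses the variables (15) for $i=b$. The final-state term $F$ uses those for $i=c$.

For a topology $\mathcal X$, let $\mathcal X_j$ be its average with $i=c$ and $b$ on leg $j$. Let $\hat{\mathcal X}_j$ be its average with $i=b$ and $c$ on leg $j$. Both include a factor $1/2$ when the unobserved partons are two gluons. With $q'\ne q$, the channels are:

| $ab\to c$ | $F$ | $I$ |
|---|---|---|
| $qq'\to q$ | $\mathcal B_1$ | $0$ |
| $q\bar q'\to q$ | $\mathcal B_2$ | $0$ |
| $qq\to q$ | $\mathcal B_1+\mathcal C_1$ | $I_q$ |
| $q\bar q\to q$ | $\mathcal B_2+\mathcal C_2$ | $\hat{\mathcal C}_2$ |
| $qg\to q$ | $\mathcal A_1+n_f\mathcal B_3+\mathcal C_3$ | $I_q+\hat{\mathcal C}_2$ |
| $qq'\to\bar q$ | $\mathcal B'_2$ | $0$ |
| $q\bar q'\to\bar q$ | $\mathcal B'_3$ | $0$ |
| $qq\to\bar q$ | $\mathcal B'_2+\mathcal C'_2$ | $\hat{\mathcal C}'_2$ |
| $q\bar q\to\bar q$ | $\mathcal A'_1+n_f\mathcal B'_1+\mathcal B'_3+\mathcal C'_1+\mathcal C'_3$ | $\hat{\mathcal C}_1$ |
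| $qg\to\bar q$ | $\mathcal A'_3$ | $\hat{\mathcal C}'_2+\hat{\mathcal C}_1$ |

Here $I_q=\hat{\mathcal A}'_1+n_f\hat{\mathcal B}'_1+\hat{\mathcal C}'_1+\hat{\mathcal C}'_3$. The channels with $a=\bar q$ follow by charge conjugation. The twist-3 term of the other proton follows by exchanging the two beams.

We now apply the rule of Sec. 5.2 to (13) and (14). Put $\Theta=(1-\alpha)^2$ and

$$\begin{aligned}
J_0&=\alpha+2\mu_0-2L_2,\qquad J_1=\Theta+2\lambda-4\mu_0+2\mu_1-2L_1+2L_2,\\
J_2&=\Theta-3L_0,\qquad J_3=\lambda-4\mu_0-2\mu_2+2(L_0-L_1+L_2),\\
K_1&=\tfrac52+\lambda-L_0-3L_1-(\tfrac12+L_1)/N^2,\\
K_2&=\alpha+\tfrac32\alpha^2+2(\lambda+\mu_1-\mu_2)-3L_2-(\alpha-\tfrac12\alpha^2+L_2)/N^2.
\end{aligned}$$

The four channels with two different flavors require only

$$\begin{aligned}
\mathcal B_1&=(N^2-2)K_1+2K_2-(N^2-3)J_2/N^2, &\mathcal B_2&=\mathcal B_1|_{K_1\leftrightarrow K_2},\\
\mathcal B'_2&=\big[(N^2-2)J_3+2J_1-(N^2-3)J_2+VJ_0\big]/N^2, &\mathcal B'_3&=\mathcal B'_2|_{J_1\leftrightarrow J_3}.
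\end{aligned}\tag{24}$$

With the shorthand $[U_1;U_2;U_3]=NU_1+U_2/N+U_3/N^3$, the other final-state terms are

$$\begin{aligned}
\mathcal A_1&=-N^3\big(\tfrac53+3Z+4\alpha+\alpha^2+\tfrac53\alpha^3+4\lambda+\lambda'+2\mu_1-2\mu_2-4L_1-4L_2\big),\\
\mathcal B_3&=N^2\big(\tfrac23+Z+\alpha+\tfrac23\alpha^3-L_1-L_2\big)-2(\Theta+\alpha)+L_0+L_1+L_2+6(\Theta-L_0)/N^2,\\
\mathcal C_1&=[\mu_1-\mu_2-L_1+L_2;\ -\mu_2-6L_0;\ \mu_2-2L_0+L_1-L_2],\\
\mathcal C_2&=[\tfrac32-\alpha-\tfrac12\alpha^2-\lambda-\mu_1+\mu_2-2L_0;\ 4\Theta-2\lambda-5L_0;\ \tfrac12\Theta-\lambda-L_0],\\
\mathcal C_3&=[\Theta+\alpha-Z-L_0+L_1-L_2;\ 1+Z-4\alpha+\alpha^2+\alpha^3+2\lambda+\lambda'+\mu_2-L_0;\\
&\qquad\lambda-\mu_2+2L_0-L_1+L_2],\\
\mathcal A'_1&=[\tfrac{11}2-3Z-7\alpha+\tfrac92\alpha^2-\tfrac53\alpha^3-2\lambda-\lambda'-\mu_2-3L_0+L_2;\\
&\qquad\tfrac{25}6-4\alpha+\tfrac52\alpha^2-\lambda+\mu_2-3L_0-L_1-L_2;\ -\alpha-L_0+L_1],\\
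\mathcal A'_3&=[-\tfrac32+\alpha-2\alpha^2-2\lambda+4\mu_0-2\mu_1+3\mu_2-4L_0+4L_1-L_2;\\
&\qquad\tfrac32(1+\alpha^2)+\lambda+4\mu_0-\mu_2-5L_0+L_1-3L_2;\ \tfrac12\alpha^2-\alpha-L_1],\\
\mathcal B'_1&=-3+Z+5\alpha-3\alpha^2+\tfrac23\alpha^3+2L_0+(6\Theta-\tfrac23-6L_0)/N^2,\\
\mathcal C'_1&=[L_0-\Theta;\ 2-Z-4\alpha+\tfrac32\alpha^2-\mu_2+L_2;\ \tfrac12+Z-\alpha+\alpha^2+\lambda'+L_0-L_1],\\
\mathcal C'_2&=[2L_0;\ \mu_1+\mu_2-3L_0-L_1-L_2;\ -3L_0+L_1+L_2],\\
\mathcal C'_3&=[L_0-\Theta;\ \tfrac12-2\alpha-\lambda-\mu_1-2L_0+L_1;\ 1-\tfrac12\alpha^2+\alpha^3-L_0-L_2].
\end{aligned}\tag{25}$$

With $\Xi=\beta^2-\beta$, the initial-state terms are

$$\begin{aligned}
\hat{\mathcal C}_1&=-[\mu_1-\mu_2-L_1+L_2;\ -\mu_2-6L_0;\ \mu_2-2L_0+L_1-L_2],\\
\hat{\mathcal C}_2&=[\mu_2-\mu_1+L_1-L_2;\ -\mu_1-6L_0;\ \mu_1-2L_0-L_1+L_2],\\
\hat{\mathcal A}'_1&=[\Xi-\tfrac{13}6+3\alpha+3Z+\lambda+\lambda'+\mu_1+\mu_2+3L_0-2L_1-2L_2;\\
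&\qquad-2\Xi-\tfrac{25}6-\mu_1-\mu_2+L_0+3L_1+3L_2;\ \Xi+L_0-L_1-L_2],\\
\hat{\mathcal B}'_1&=\tfrac83-\alpha-Z-2L_0-(\tfrac{16}3-6L_0)/N^2,\\
\hat{\mathcal C}'_1+\hat{\mathcal C}'_3&=[2-2L_0;\ \Xi-\tfrac72+\alpha+Z+\mu_1+\mu_2+4L_0-2L_1-2L_2;\\
&\qquad-\Xi-\tfrac72-\alpha-Z-\lambda-\lambda'+2L_0+L_1+L_2],\\
\hat{\mathcal C}'_2&=[L_0-1;\ \Xi+3+\mu_1+\mu_2-2(L_0+L_1+L_2);\ 2-\Xi-4L_0+L_1+L_2].
\end{aligned}\tag{26}$$

None of the ten cross sections vanishes identically. The three logarithms are linearly independent over the rational functions, and their coefficients in $F$ and $I$ are constants. By (23), it suffices that $L_2$ occurs in $F$. For $N=3$ its coefficients, in the order of the table, are

$$-\tfrac{56}9,\quad-\tfrac{196}9,\quad-\tfrac{88}{27},\quad-\tfrac{196}9,\quad\tfrac{2836}{27}-8n_f,\quad\tfrac29,\quad\tfrac29,\quad-\tfrac2{27},\quad\tfrac{86}{27},\quad-4 .$$

All quantities in (19) vanish at $m^2=0$, so $\sigma_{ab\to c}$ stays bounded at threshold. The only other SFP graphs of order $\alpha_s^3$ are one-loop $2\to2$ graphs. They are proportional to $\delta(m^2)$ and cannot cancel (22). Flavor conservation forbids them in $qq'\to\bar q$, $q\bar q'\to\bar q$ and $qq\to\bar q$, so the result is complete in these three channels.

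Three properties test the relative signs and color factors.

1. The signs of Sec. 3 do not depend on the spin projections, and they appear in the chiral-even diagrammatic result of [14]. For distinct incoming flavors, the quark- and gluon-fragmentation terms there are opposite. When $c$ differs in flavor from $a$, the $b=\bar a$ and $b=g$ terms have the same sign and the ratio $1/N:1/V$.

2. The double poles at $y=y'$ in $\mathcal A/2+n_f\mathcal B$ and $\mathcal A'/2+n_f\mathcal B'$ are proportional to $N-n_f$. This is what the azimuth-dependent parts of the $g\to gg$ and $g\to q\bar q$ splittings require.

3. For $\hat t\to0$, the $\mu_0$ terms give, for every $b$,
$$\sigma_{qb\to\bar q}\simeq-C_b\,\frac{N^2+1}{N^2V}\,\frac{\hat s\,m^2}{\hat t^3\hat u},\qquad C_q=C_{\bar q}=\frac{V}{2N},\quad C_g=N. \tag{27}$$
This is the Casimir scaling required by $t$-channel gluon exchange. It links the separately calculated topologies $\mathcal A'$ and $\mathcal B'$.

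Equation (27) also shows that the new term has the same forward power $1/\hat t^3$ as the leading-order SGP hard parts of [7].

## 6 Summary

The tree-level SFP contribution of $E_F$ to $pp\to\Lambda^\uparrow X$ is an interference of two amplitudes whose total helicities differ by two. This forbids it in $2\to2$ scattering and allows it in $2\to3$ scattering. We calculated the $2\to3$ term in closed form and found it finite and nonzero in all ten channels. The conclusion of [7], that $E_F$ enters only through $dE_F(x,x)/dx$, therefore holds only at leading order. At order $\alpha_s^3$ the polarization also depends on $E_F(0,x)$, paired with both the quark and the antiquark transversity fragmentation functions.

This is not the full next-to-leading-order cross section. We have not calculated the $\delta(\hat s+\hat t+\hat u)$ term in the seven channels that admit one, nor the SGP, hard-pole and twist-3 fragmentation terms of this order.

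## Appendix: amplitudes and color traces

A letter in a product stands for a matrix $\tau$. The letters $A$, $C$ and $K$ belong to gluons $a$, $0$ and $3$, while $B$ and $E$ are summed over. A leg label stands for the matrix of that gluon. All traces follow from

$$\tau^BX\tau^B={\rm Tr}X-X/N,\qquad \tau^B\,{\rm Tr}(\tau^BX)=X-{\rm Tr}X/N.$$

**Topology $\mathcal A$.** Let $k\in\{1,2,3\}$ be the positive-helicity gluon of $\mathcal L$, and put $P_\sigma=1/(\zeta_{\sigma_1\sigma_2}\zeta_{\sigma_2\sigma_3}\zeta_{\sigma_3})$. Equation (11) gives

$$\mathcal L=\zeta_{ll'}^4\sum_{\sigma\in S_3}P_\sigma{\rm Tr}\big(A[\sigma_1,[\sigma_2,[\sigma_3,C]]]\big),\qquad \mathcal R=\zeta_k\sum_{\pi\in S_3}P_\pi\,\pi_1\pi_2\pi_3 .$$

The color factor is $-VN^3$ for $\pi=\sigma$. It is $-2VN$ if $\pi$ is the reversal or a nontrivial cyclic shift of $\sigma$, and zero otherwise. Reversals contribute $2\sum_{j<k}X_{jk}/\Delta^2$ to $\sum P_\sigma P_\pi$, and cyclic shifts contribute the opposite. Only $\pi=\sigma$ remains.

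**Topologies $\mathcal B,\mathcal C,\mathcal B',\mathcal C'$.** For the first two,

$$\mathcal L=\chi_{12}\frac{\zeta_{l3}^2\zeta_{13}\zeta_{23}}{\zeta_{12}}\Big[-\frac{ACK}{\zeta_3\zeta_{13}}+\frac{CAK}{\zeta_2\zeta_{13}}+\frac{CKA}{\zeta_2\zeta_3}+\frac{AKC}{\zeta_1\zeta_3}+\frac{KAC}{\zeta_1\zeta_{23}}-\frac{KCA}{\zeta_3\zeta_{23}}\Big].$$

For the last two, with the line $0\to1$ as the first tensor factor,

$$\mathcal L=-\chi_{01}\chi_{23}\frac{\zeta_{ll'}^2}{\zeta_1\zeta_{32}}\big[\zeta_1\,AB\otimes B+\zeta_3\,B\otimes AB-\zeta_2\,B\otimes BA\big].$$

In all four, $\mathcal R$ has lines $j\Rightarrow a$ and $v\Rightarrow v'$, and one gluon $k$:

$$\mathcal R=\frac{\chi_{vv'}}{\zeta_{v'v}}\Big[\frac{Ek\otimes E}{\zeta_{kj}}+\frac{E\otimes kE}{\zeta_{v'k}}+\frac{E\otimes Ek}{\zeta_{kv}}\Big].$$

Here $(j,v,v',k)=(0,2,1,3)$, $(2,0,1,3)$, $(1,3,2,0)$ and $(3,1,2,0)$, respectively. The two segments of a closed loop share one chirality, which is summed over.

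Put $\nu=N^2$, $\nu_1=\nu^2-\nu-1$ and $\nu_2=\nu^2-2\nu-1$. In the following matrices of color traces, rows follow the order of the terms in $\mathcal R$, and columns that of the terms in $\mathcal L$.

$$\mathcal B:\ \frac V{N^2}\begin{pmatrix}\nu^2-3\nu+3&3-\nu&3-\nu&3-\nu&3-\nu&\nu+3\\V(\nu-2)&-2V&2&2-\nu&2-\nu&2\\2-\nu&2&2&2-\nu&V(\nu-2)&-2V\end{pmatrix},$$

$$\mathcal C:\ \frac V{N^3}\begin{pmatrix}\nu_1&\nu_2&-\nu-1&-1&V&\nu^2-1\\V&\nu^2-1&-\nu-1&-1&\nu_1&\nu_2\\-1&-\nu-1&\nu_2&-\nu-1&\nu_2&-3\nu-1\end{pmatrix},$$

$$\mathcal B':\ \frac V{N^2}\begin{pmatrix}\nu+1&2-\nu&2\\2&3-\nu&3-\nu\\2-\nu&3-\nu&3-\nu\end{pmatrix},\qquad \mathcal C':\ \frac V{N^3}\begin{pmatrix}\nu_1&-\nu-1&\nu_2\\\nu_2&-\nu-1&\nu_2\\-\nu-1&-1&-\nu-1\end{pmatrix}.$$

**Topology $\mathcal A'$.** Let gluon $j$ have negative helicity in $\mathcal L$ and gluon $k$ positive helicity, with $\{j,k\}=\{2,3\}$. Summing over the two orders $(u,v)$ of these gluons,

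$$\mathcal L=-\chi_{01}\frac{\zeta_{lj}^2\zeta_{1j}\zeta_j}{\zeta_1}\sum_{(u,v)}\frac{\zeta_{1u}\,Auv+\zeta_{uv}\,uAv+\zeta_v\,uvA}{\zeta_{1u}\zeta_{uv}\zeta_v},$$

$$\mathcal R=\zeta_{k1}\sum_{(u,v)}\frac{-\zeta_u^{-1}\,Cuv+(\zeta_u^{-1}-\zeta_v^{-1})\,uCv+(\zeta_v^{-1}-\zeta_1^{-1})\,uvC}{\zeta_{uv}\zeta_{v1}}.$$

For opposite and for equal orders in $\mathcal L$ and $\mathcal R$, the traces are, respectively,

$$\frac V{N^3}\begin{pmatrix}-1&V&-V^2\\-\nu-1&\nu^2-1&V\\\nu_2&-\nu-1&-1\end{pmatrix},\qquad\frac V{N^3}\begin{pmatrix}-\nu-1&-1&V\\\nu_2&\nu_1&-1\\-3\nu-1&\nu_2&-\nu-1\end{pmatrix}.$$

Contracting these matrices with the coefficients in $\mathcal L$ and $\mathcal R$ gives (13) and (14).
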